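\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\begin{center}
{\Large\bf On the number of critical points for generic propagators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
The number of critical points of the integrand measures the complexity of a family of
Feynman integrals. Stawinski and Sturmfels posed the problem of determining this number
for $m$ generic propagators, $\ell$ loop momenta and $d$ space-time dimensions. They
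computed small cases numerically and announced a formula for the range $d\ge m-1$, where
the number does not depend on $d$. Here I solve the problem for all $\ell$, $d$ and $m$.
The number always equals a signed Euler characteristic, and its generating function is an
explicit finite sum of residues. In four dimensions two residue variables suffice at
every loop order.
\end{abstract}

\section{Introduction}

Counting the critical points of a product of powers of polynomials is a classical problem
in algebraic geometry. In algebraic statistics the answer is called the maximum
likelihood degree \cite{CHKS,Huh}. In particle physics critical points and Euler
characteristics are used to count master integrals \cite{LeePom,BBKP}.

For generic polynomials of given degrees the count is known \cite{CHKS}. Inverse
propagators, however, are special quadrics, since their quadratic part involves only the
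scalar products of the loop momenta. Stawinski and Sturmfels \cite[section~2.4]{SS} asked
for the number $\mu(\ell,d,m)$ of critical points for $m$ generic quadrics of this type,
as a function of $m$, the loop number $\ell$ and the dimension $d$. They tabulated
numerical values for $\ell\le4$ and proved that $\mu(\ell,d,m)$ becomes independent of
$d$ for large $d$. They also announced that this happens for $d\ge m-1$, together with a
formula for the stable value obtained from the space of complete quadrics. The two-loop
case of that formula is stated in \cite[remark~2.6]{SS}.

In four dimensions the stable range ends at five propagators, so that most cases lie
outside of it. The obstacle to a direct Chern class computation is a singular base locus
at infinity. It consists of the configurations in which the loop momenta span an
isotropic subspace.

In this article I determine $\mu(\ell,d,m)$ without any restriction on the three
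integers. The base locus is never resolved. The argument has three parts:
\begin{enumerate}
\item Degeneration: Propagators are hyperplane sections of the graph of the Gram map. We
degenerate this graph to a cone and compute the Euler characteristics of the nearby
fibres.
\item Recursion: The Chern class of the limit is expressed through auxiliary classes,
which contain all the singularities. The degeneration preserves a torus action. For this
action the answer is known beforehand, and this determines the auxiliary classes.
\item Evaluation: We insert the auxiliary classes into the formula for the scaling
action, which is the one needed for the count, and write the result as a residue.
\end{enumerate}
The use of localisation and of bundles over Grassmannians to compute Chern classes of
matrix varieties follows \cite{Weber,FR}.

Section~\ref{sec:not} fixes the notation and lists the known results which we use.
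Section~\ref{sec:euler} relates critical points to the Euler characteristic. The
degeneration is treated in section~\ref{sec:deg} and the recursion in
section~\ref{sec:rec}. The main result is theorem~\ref{thm:main} in
section~\ref{sec:main}. Its consequences for the dependence on $d$, $\ell$ and $m$ are
derived in section~\ref{sec:dep}. Examples, applications and conclusions follow in
sections~\ref{sec:ex} to~\ref{sec:concl}.

\section{Notation and definitions}
\label{sec:not}

Let $\ell,d,m\ge1$. The loop momenta are the columns of a matrix $Y\in\C^{d\times\ell}$.
As in \cite{SS}, a propagator is a polynomial
\begin{equation}
D(Y)=\tr(Y^TYQ)+2\tr(Y^TL)+C,
\end{equation}
with a symmetric $\ell\times\ell$-matrix $Q$, a $d\times\ell$-matrix $L$ and a constant
$C$. For propagators $D_1,\dots,D_m$ and exponents $\nu_1,\dots,\nu_m$ we consider
\begin{equation}
\omega=\sum_{i=1}^m\nu_i\frac{dD_i}{D_i}
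\qquad\mbox{on}\qquad
U_m=\{D_1\cdots D_m\neq0\}.
\end{equation}
The zeros of $\omega$ are the critical points. Their number for generic complex
coefficients and exponents is $\mu(\ell,d,m)$. We set
\begin{equation}
H_{\ell,d}(t)=\sum_{m\ge1}\mu(\ell,d,m)\,t^{m-1}.
\end{equation}
Let $\A$ be the vector space of pairs $(X,Y)$, where $X$ is a symmetric
$\ell\times\ell$-matrix. The propagators are the restrictions of the affine-linear
functions on $\A$ to the graph
\begin{equation}
\Gamma=\{X=Y^TY\}\cong\C^{d\ell}.
\end{equation}
All formulae will be built from the function
\begin{equation}
f(w)=1+\frac1w,\qquad\mbox{which satisfies}\qquad f(w)f(-1-w)=1.
\label{eq:f}
\end{equation}
We write $[r]=\{1,\dots,r\}$ and $x_I=(x_i)_{i\in I}$. In $u+x_I$ the scalar $u$ is added
to every entry.

We denote by $\chi$ the Euler characteristic with compact supports. It agrees with the
usual one for complex varieties and for compact semi-algebraic sets. Constructible
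functions are pushed forward by taking weighted Euler characteristics of the fibres.
MacPherson \cite{Mac} attaches to a constructible function $\alpha$ a homology class
$c_*(\alpha)$. This class is linear in $\alpha$ and commutes with proper push-forward and
with restriction to open subsets. For smooth $M$ one has $c_*(\one_M)=c(TM)\cap[M]$.
Ohmoto \cite{Ohmoto} constructed an equivariant version $c^T_*$ with the same properties.

Suppose that a torus $T$ acts linearly on a vector space $V$ with non-zero weights
$a_1,\dots,a_n$. For an invariant $\alpha$ the class $c_*^T(\alpha)$ is a polynomial in
the equivariant parameters, and we define the rational function
\begin{equation}
\langle\alpha\rangle=\frac{c^T_*(\alpha)}{a_1\cdots a_n}.
\label{eq:bracket}
\end{equation}
Passing to a subtorus, on which the weights remain non-zero, specialises the parameters.
We need four standard facts.
\begin{enumerate}
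\item[(P1)] Products \cite{Kw}: One has
$\langle\alpha\times\beta\rangle=\langle\alpha\rangle\langle\beta\rangle$ and
$\langle\one_V\rangle=\prod_kf(a_k)$.

\item[(P2)] Localisation \cite{Weber}: Let $M$ be a smooth $T$-variety with finitely many
fixed points $b$. Assume that each has an invariant Zariski-open neighbourhood $V_b$
isomorphic to a representation with non-zero weights. If $\pi:M\to V$ is proper and
equivariant, then $\langle\pi_*\alpha\rangle=\sum_b\langle\alpha|_{V_b}\rangle$.

\item[(P3)] Specialisation \cite{Verdier}: Let $M_\lambda$, $\lambda\in\C^*$, be an
algebraic family of constructible subsets of a smooth variety $M$. The nearby function
\begin{equation}
\psi(p)=\chi\left(M_\lambda\cap B_\eps(p)\right),\qquad 0<|\lambda|\ll\eps\ll1,
\end{equation}
is well-defined and constructible. Here $B_\eps(p)$ is a closed ball or a product of
closed balls in any local coordinates. The function $\psi$ is compatible with
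automorphisms of $M\times\C$ over $\C$, and $c_*(\psi)=c_*(\one_{M_\lambda})$ for generic
$\lambda$. If $T$ preserves every $M_\lambda$, the same holds for $c_*^T$. This follows
by applying the statement to the finite-dimensional Borel constructions which define
$c_*^T$.

\item[(P4)] Hyperplane sections \cite{Aluffi}: If $M\subset\PP^n$ is constructible and
$c_*(\one_M)=\sum_jc_j[\PP^j]$, then the complement in $M$ of $m$ generic hyperplanes has
the Euler characteristic
\begin{equation}
\int\frac{c_*(\one_M)}{(1+h)^m}=\sum_j(-1)^j\binom{m+j-1}{j}c_j,
\end{equation}
where $h$ is the hyperplane class.
\end{enumerate}

\section{Critical points and the Euler characteristic}
\label{sec:euler}

For small $m$ the variety $U_m$ need not be very affine, and the theorem of \cite{Huh}
does not apply. For generic coefficients the standard argument with logarithmic forms
\cite{Silvotti,CHKS} nevertheless works for every $m$.

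\begin{proposition}
\label{prop:euler}
Let $M\subset\C^n$ be a smooth closed subvariety of pure dimension $N$. Assume that
$\nu_1,\dots,\nu_m$ and their sum are non-zero. For generic affine-linear functions
$D_1,\dots,D_m$, the zeros of $\omega$ on $U=M\cap\{D_1\cdots D_m\ne0\}$ are
non-degenerate and their number is $(-1)^N\chi(U)$. In particular,
\begin{equation}
\mu(\ell,d,m)=(-1)^{d\ell}\chi(U_m).
\end{equation}
\end{proposition}
\begin{proof}
Choose a smooth compactification $\bar M$ with simple normal crossing boundary
$\bigcup E_k$, such that the inclusion extends to a morphism $\bar M\to\PP^n$. As $M$ is
closed in $\C^n$, the hyperplane at infinity pulls back to $\sum e_kE_k$ with all
$e_k>0$. By Bertini's theorem the $E_k$ and the pull-backs of the $m$ generic hyperplanes
form a simple normal crossing divisor $\Delta$.

The residues of $\omega$ along the components of $\Delta$ are $\nu_i$ and
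$-e_k\sum_i\nu_i$. They are non-zero, so the section $\omega$ of
$\Omega^1_{\bar M}(\log\Delta)$ vanishes nowhere on $\Delta$. Its zero set is therefore a
compact subvariety of the affine variety $U$, hence finite. The number of zeros with
multiplicity is the top Chern number of $\Omega^1_{\bar M}(\log\Delta)$, which equals
$(-1)^N\chi(U)$.

At any point of $U$ we can vary $dD_1$ freely while keeping the value of $D_1$ fixed.
Thus $\omega=0$ cuts out a smooth scheme in the space of pairs of coefficients and
points. By generic smoothness its generic fibre over the space of coefficients is
reduced.
\end{proof}

\section{The degeneration to a cone}
\label{sec:deg}

We rescale the graph. Let $\psi$ be the nearby function on $\A$ of the family
\begin{equation}
\Gamma_\lambda=\lambda\cdot\Gamma=\{\lambda X=Y^TY\},\qquad\lambda\neq0.
\end{equation}
We view $Y$ as a linear map $\C^\ell\to\C^d$ and $X$ as a quadratic form on $\C^\ell$.

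\begin{lemma}
\label{lem:psi}
The function $\psi(X,Y)$ vanishes unless $Y^TY=0$. If $Y^TY=0$, let $k$ be the rank of
the restriction of $X$ to $\ker Y$. Then
\begin{equation}
\psi(X,Y)=\begin{cases}1,&k=0,\\2,&k=1\mbox{ and $d$ odd},\\0,&\mbox{otherwise.}\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
The first statement is clear. Consider a point $p=(X_0,Y_0)$ with $Y_0^TY_0=0$ and
$\rk Y_0=r$. For any $d\times\ell$-matrix $P$ the automorphism
\begin{equation}
(X,Y,\lambda)\mapsto(X+Y^TP+P^TY+\lambda P^TP,\;Y+\lambda P,\;\lambda)
\end{equation}
preserves the family. The matrices $Y_0^TP+P^TY_0$ are exactly the quadratic forms which
vanish on $\ker Y_0$. After such an automorphism and a change of basis in $\C^\ell$ we
may assume that the last $\ell-r$ columns of $Y_0$ vanish and that
\begin{equation}
X_0=\mathrm{diag}(0_r,1_k,0_{\ell-r-k}).
\end{equation}
The first $r$ columns $e_1,\dots,e_r$ of $Y_0$ span an isotropic subspace. We complete
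them to a basis of $\C^d$ consisting of mutually orthogonal hyperbolic pairs
$e_a,e_{-a}$, $1\le a\le\lfloor d/2\rfloor$, and, for odd $d$, a unit vector $e_0$
orthogonal to these.

Let a compact torus act on $Y$ as follows. On $\C^d$ it multiplies $e_{\pm a}$ by phases
$\theta_a^{\pm1}$ and fixes $e_0$. In addition it multiplies column $i\le r$ by
$\theta_i^{-1}$, the next $k$ columns by $1$, and the remaining columns by further
independent phases. The entry $X_{ij}$ is multiplied by the product of the factors of the
columns $i$ and $j$. This action fixes $p$ and preserves $\Gamma_\lambda$. For an
invariant ball, $\psi(p)$ is therefore the Euler characteristic of the fixed locus in
$\Gamma_\lambda\cap B_\eps(p)$.

At a fixed point, column $i\le r$ of $Y$ is a multiple of $e_i$. The next $k$ columns are
$v_1e_0,\dots,v_ke_0$, where we set $v=0$ for even $d$. The other columns vanish. The
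matrix $X$ is zero outside its middle $k\times k$-block $X'$. The equation of
$\Gamma_\lambda$ reduces to
\begin{equation}
\lambda X'=vv^T,
\end{equation}
where $X'$ is close to $1_k$ and hence invertible. For $k=0$ the fixed locus is a ball.
For $k=1$ and odd $d$ it consists of the two contractible sheets $v=\pm\sqrt{\lambda X'}$.
In all other cases it is empty.
\end{proof}

In contrast to $\Gamma$, the function $\psi$ is invariant under independent rescalings of
$X$ and $Y$. It still contains the numbers we are looking for.

\begin{lemma}
\label{lem:gen}
Let $\C^*$ act on all coordinates of $\A$ with the same weight $u$. Then
\begin{equation}
(1-t)H_{\ell,d}(t)=(-1)^{d\ell}\langle\psi\rangle\big|_{u=t-1}.
\end{equation}
\end{lemma}
\begin{proof}
Consider the sets $\Gamma_\lambda$ inside the projective completion $\PP(\A\oplus\C)$. We
first show that the nearby function vanishes at infinity. Near a point at infinity we use
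standard coordinates $(p,z)$, where $p$ ranges over a chart of $\PP(\A)$ and $1/z$ is a
linear form on $\A$. Then $(p,z)\in\Gamma_\lambda$ if and only if
$(p,\lambda z)\in\Gamma$. The nearby fibre at $(p_0,0)$ is thus isomorphic to
\begin{equation}
\Gamma\cap\{|p-p_0|\le\eps,\;0<|z|\le\eps|\lambda|\}.
\end{equation}
For small $\lambda$ all slices $z=\mathrm{const}$ of this set have the same Euler
characteristic, being nearby fibres of the family of slices of $\Gamma$. The punctured
disc has Euler characteristic zero, and hence so has the set.

The $\Gamma_\lambda$ are projectively equivalent to $\Gamma$. By (P3) we obtain
$c_*(\one_\Gamma)=c_*(\psi)=\sum_jc_j[\PP^j]$ in $\PP(\A\oplus\C)$, where $\psi$ is
extended by zero. Now (P4) gives
\begin{equation}
(1-t)\sum_{m\ge1}\chi(U_m)t^{m-1}=\sum_jc_j(t-1)^{-j}.
\end{equation}
By proposition~\ref{prop:euler} it remains to check that
$\langle\alpha\rangle=\sum_jc_j(\alpha)u^{-j}$ for every scale-invariant constructible
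function $\alpha$ on $\A$.

By resolution of singularities these functions are spanned by $\one_{\{0\}}$, for which
the claim is trivial, and by functions $\pi_*\one_{\mathcal L}$. Here $B$ is a smooth
projective variety mapping to $\PP(\A)$, and $\pi:{\mathcal L}\to\A$ is the natural map
from the pull-back of the tautological line bundle. Put $h=-c_1({\mathcal L})$.
Localisation to the zero section yields
\begin{equation}
\langle\pi_*\one_{\mathcal L}\rangle=\int_Bc(TB)f(u-h)
=\chi(B)+\sum_{j\ge1}u^{-j}\int_Bc(TB)h^{j-1}.
\end{equation}
On the other side, $c_0=\chi({\mathcal L})=\chi(B)$. On the projective completion of
${\mathcal L}$ the hyperplane class $\bar h$ is the class of the section at infinity, on
which it restricts to $h$. The class $c_*(\one_{\mathcal L})$ is the Chern class
$c(TB)(1+\bar h-h)$ of the logarithmic tangent bundle. Multiplying by $\bar h^j$ and
integrating gives $c_j=\int_Bc(TB)h^{j-1}$ for $j\ge1$.
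\end{proof}

\section{The recursion and its solution}
\label{sec:rec}

We now separate the dependence of $\psi$ on $X$ from the dependence on $Y$. Define a
$\mathrm{GL}_r$-invariant function $s_r$ on $d\times r$-matrices. It vanishes unless
$Y^TY=0$, and for $Y^TY=0$ it is
\begin{equation}
s_r(Y)=\begin{cases}
1,&\mbox{$d$ even and }\rk Y=r,\\
0,&\mbox{$d$ even and }\rk Y<r,\\
(-1)^r\,2^{\,r-\rk Y},&\mbox{$d$ odd.}
\end{cases}
\end{equation}
Let $E_r$ be the vector bundle over the Grassmannian of subspaces $K\subset\C^\ell$ of
codimension $r$, whose fibre is $\{(X,Y):X|_K=0,\;Y|_K=0\}$. The projection
$\pi_r:E_r\to\A$ is proper. We regard $s_r$ as a function on $E_r$ by evaluating it on
the induced map $\C^\ell/K\to\C^d$.

\begin{lemma}
\label{lem:dec}
One has $(-1)^{d\ell}\psi=\sum_{r=0}^\ell(\pi_r)_*s_r$.
\end{lemma}
\begin{proof}
Both sides vanish unless $Y^TY=0$. For even $d$ only $K=\ker Y$ can contribute, and the
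claim is lemma~\ref{lem:psi}.

Let $d$ be odd, let $n=\dim\ker Y$, and let $k$ be the rank of $X$ on $\ker Y$. Denote by
$\chi_j$ the Euler characteristic of the variety of $j$-dimensional subspaces of $\ker Y$
on which $X$ vanishes. The fixed points of a maximal torus of the isometry group are
spanned by any subset of a basis of the radical, together with at most one vector from
each hyperbolic pair. Hence
\begin{equation}
\sum_j\chi_jz^j=(1+z)^{n-k}(1+2z)^{\lfloor k/2\rfloor}.
\end{equation}
The right-hand side of the lemma equals $(-1)^\ell2^n\sum_j\chi_j(-1/2)^j$. This is
$(-1)^\ell2^k$ for $k\le1$ and zero for $k\ge2$, in agreement with lemma~\ref{lem:psi}.
\end{proof}

Give column $i$ of a $d\times r$-matrix the weight $w_i$. The auxiliary classes are
\begin{equation}
S_r(w_1,\dots,w_r)=\langle s_r\rangle,\qquad S_0=1.
\end{equation}
They are symmetric Laurent polynomials which depend on $d$, but not on $\ell$. For even
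$d$ we have $S_r=0$ if $r>d/2$, since isotropic subspaces have dimension at most $d/2$.

\begin{proposition}
\label{prop:loc}
Give column $i$ of $Y$ the weight $y+x_i$ and the entry $X_{ij}$ the weight $u+x_i+x_j$.
Then
\begin{equation}
(-1)^{d\ell}\langle\psi\rangle
=\sum_{I\subseteq[\ell]}S_{|I|}(y+x_I)\prod_{i\in I,\,j\notin I}f(x_j-x_i)
\prod_{\substack{i\le j\\ \{i,j\}\cap I\ne\emptyset}}f(u+x_i+x_j).
\label{eq:loc}
\end{equation}
\end{proposition}
\begin{proof}
We apply (P2) to lemma~\ref{lem:dec}. The fixed points of $E_r$ lie in the zero section
and are labelled by the sets $I$ with $|I|=r$. The subspace $K$ is then spanned by the
basis vectors with index $j\notin I$. A unipotent subgroup of $\mathrm{GL}_\ell$,
normalised by the torus, acts simply transitively on the standard chart around $K$. It
trivialises $E_r$ together with the function $s_r$.

The resulting neighbourhood is a product of three representations. The first is the
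chart, with weights $x_j-x_i$ for $i\in I$, $j\notin I$. The second consists of the
$X_{ij}$ with $\{i,j\}\cap I\neq\emptyset$. The third consists of the columns $i\in I$ of
$Y$. The function $s_r$ depends only on the third factor, and (P1) gives the claim.
\end{proof}

Eq.~(\ref{eq:loc}) will be used twice: at $u=y=0$ to find $S_r$, and at $u=y$ to count
the critical points. For sequences $F=(F_r)_{r\ge0}$ of symmetric rational functions in
$r$ variables we introduce the shuffle product
\begin{equation}
(F*F')_r(x)=\sum_{I\sqcup J=[r]}F_{|I|}(x_I)\,F'_{|J|}(x_J)\prod_{i\in I,\,j\in J}f(x_j-x_i).
\end{equation}
It is associative, because both bracketings of a triple product give the same sum over
ordered decompositions into three sets. The unit is $e=(1,0,0,\dots)$. We set
\begin{gather}
Z_r=\prod_{i\le j}\frac1{f(x_i+x_j)},\qquad
G_r=Z_r\prod_i\bigl(-f(x_i)\bigr)^d,\nonumber\\
W_r=(-1)^r\prod_i\frac1{f(2x_i)}\prod_{i<j}f(1+x_i+x_j).
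\end{gather}
The next lemma is a rational form of Macdonald's identity \cite{Macdonald} for the root
system $D_r$.

\begin{lemma}
\label{lem:inv}
One has $Z*W=e$.
\end{lemma}
\begin{proof}
Let $r\ge1$ and $\xi_i=x_i+\frac12$. Encode $I\sqcup J$ by signs, with $\sigma_i=-1$ on
$I$ and $\sigma_i=1$ on $J$. By eq.~(\ref{eq:f}),
\begin{equation}
(Z*W)_r=(-1)^r\prod_i\frac1{f(2x_i)}\;\sum_{\sigma\in\{\pm1\}^r}\sigma_1\cdots\sigma_r
\prod_{i<j}f(\sigma_i\xi_i+\sigma_j\xi_j).
\end{equation}
The sum has at most simple poles, located on the hyperplanes $\xi_i=\pm\xi_j$. It is
invariant under the reflection in each of these hyperplanes. Hence the poles are absent
and the sum is a polynomial. Along a generic ray it tends to
$\sum_\sigma\sigma_1\cdots\sigma_r=0$ at infinity, so it vanishes.
\end{proof}

\begin{proposition}
\label{prop:S}
One has $S=G*W$. Explicitly,
\begin{equation}
S_r(w)=\prod_{i=1}^r\frac1{f(2w_i)}\sum_{A\sqcup B=[r]}(-1)^{|B|}
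\prod_{i\in A}\bigl(-f(w_i)\bigr)^d\;
\frac{\prod\limits_{i\in A,\,j\in B}f(w_j-w_i)\prod\limits_{i<j\in B}f(1+w_i+w_j)}
{\prod\limits_{i<j\in A}f(w_i+w_j)}.
\label{eq:S}
\end{equation}
\end{proposition}
\begin{proof}
The subtorus $u=y=0$ preserves each $\Gamma_\lambda$, and $\Gamma_\lambda$ is the image
of $\C^{d\times\ell}$ under an equivariant closed embedding. By (P1) to (P3) we have
$\langle\psi\rangle=\prod_if(x_i)^d$ for this subtorus. We insert this into
eq.~(\ref{eq:loc}) and divide by $\prod_{i\le j}f(x_i+x_j)$. The result is
$G_\ell=(S*Z)_\ell$. As this holds for every $\ell$, lemma~\ref{lem:inv} gives
$G*W=S*Z*W=S$.
\end{proof}

\section{The number of critical points}
\label{sec:main}

From now on $u=t-1$. We write
\begin{equation}
\rho(z)=f(-z)f(u+z)=1+\frac{t}{z(1-t-z)}.
\end{equation}
The symbol $\res_{z=0}$ denotes the coefficient of $(z_1\cdots z_r)^{-1}$ in the Laurent
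expansion at $z=0$, taken for generic $t$.

\begin{theorem}
\label{thm:main}
For all $\ell,d\ge1$, with $S_r$ given by eq.~(\ref{eq:S}),
\begin{equation}
(1-t)H_{\ell,d}(t)=1+\sum_{r=1}^{\ell}\frac{(-1)^r}{r!}\res_{z=0}\;
\frac{S_r(u+z_1,\dots,u+z_r)\prod\limits_{a=1}^r\rho(z_a)^\ell}
{\prod\limits_{a<b}f(z_a-z_b)f(z_b-z_a)f(u+z_a+z_b)}.
\label{eq:main}
\end{equation}
For even $d$ only the terms with $r\le d/2$ contribute.
\end{theorem}
\begin{proof}
Let $\Phi_\ell(t;x)$ be the right-hand side of eq.~(\ref{eq:loc}) at $y=u=t-1$. By
eq.~(\ref{eq:bracket}) it is regular at $x=0$. Setting $x=0$ restricts to the scaling
action, so lemma~\ref{lem:gen} gives
\begin{equation}
(1-t)H_{\ell,d}(t)=\Phi_\ell(t;0).
\label{eq:Phi}
\end{equation}
Fix a generic $t$ and a small $\eta>0$, and let the $x_j$ be distinct with $|x_j|<\eta$.
Consider
\begin{equation}
\frac{(-1)^r}{r!}\oint\limits_{|z_a|=\eta}\frac{d^rz}{(2\pi i)^r}\;
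\frac{S_r(u+z)\prod\limits_{a=1}^r\prod\limits_{j=1}^\ell f(x_j-z_a)f(u+z_a+x_j)}
{\prod\limits_{a<b}f(z_a-z_b)f(z_b-z_a)f(u+z_a+z_b)}.
\label{eq:contour}
\end{equation}
We have $1/(f(z)f(-z))=z^2/(z^2-1)$. The only poles inside the contour are therefore the
simple poles $z_a=x_j$, where $f(x_j-z_a)$ has residue $-1$. Terms in which two variables
are set to the same $x_j$ vanish. The remaining terms correspond to the sets $I$ with
$|I|=r$, each occurring $r!$ times. For a pair $i<j$ inside $I$ the denominator cancels
$f(x_j-x_i)f(x_i-x_j)$ and one of the two copies of $f(u+x_i+x_j)$.

Thus (\ref{eq:contour}) is the part of $\Phi_\ell$ with $|I|=r$. The integral is
holomorphic in $x$ near $0$. At $x=0$ it is the $r$-th term of eq.~(\ref{eq:main}).
\end{proof}

Eq.~(\ref{eq:main}) requires only truncated series expansions over ${\mathbb Q}(t)$. In
each term the loop number and the dimension appear only as exponents.

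\section{The dependence on the three parameters}
\label{sec:dep}

Let $\Phi^\infty_\ell$ be defined like $\Phi_\ell$, with $S$ replaced by $W$, and let
$\Phi_0^\infty=1$. These functions do not depend on $d$. Inserting $S=G*W$ into
eq.~(\ref{eq:loc}) gives $\Phi_\ell=\sum_{a=0}^\ell T_a$, where
\begin{align}
T_a=\sum_{\substack{A\subseteq[\ell]\\|A|=a}}&\Phi^\infty_{\ell-a}(t;x_{[\ell]\setminus A})
\prod_{i\in A}\left(\frac{t+x_i}{1-t-x_i}\right)^d
\prod_{i\le j\in A}\frac{f(u+x_i+x_j)}{f(2u+x_i+x_j)}\nonumber\\
&\times\prod_{i\in A,\,j\notin A}f(u+x_i+x_j)f(x_j-x_i).
\label{eq:Ta}
\end{align}
The simple poles at $x_i=x_j$ cancel in $\Phi_k^\infty$ and in $T_a$ by symmetry. The
other denominators are
\begin{equation}
1-t-x_i,\qquad1-t-x_i-x_j,\qquad1-2t-x_i-x_j.
\label{eq:den}
\end{equation}
Hence $\Phi^\infty_k$ and $T_a$ are power series in $t$ and $x$. We define
$\mu(\ell,\infty,m)$ as the coefficient of $t^{m-1}$ in $\Phi_\ell^\infty(t;0)/(1-t)$.

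The first assertion of the next proposition confirms the threshold announced in
\cite{SS}. The second shows that it is sharp at every loop order.

\begin{proposition}
\label{prop:stable}
For $d\ge m-1$ one has $\mu(\ell,d,m)=\mu(\ell,\infty,m)$. For $d=m-2\ge1$,
\begin{equation}
\mu(\ell,d,m)=\mu(\ell,\infty,m)-2\binom{d+\ell}{\ell-1}.
\label{eq:defect}
\end{equation}
\end{proposition}
\begin{proof}
We count the total order in $(t,x)$. The factor $f(u+x_i+x_j)$ starts with
$-(t+x_i+x_j)$, the factor $f(x_j-x_i)$ starts with $1/(x_j-x_i)$, and $1/f(2u+x_i+x_j)$
starts with $2$. Thus $T_a$ has order at least $ad+a(a+1)/2$. Since
$T_0=\Phi^\infty_\ell$, the first assertion follows from eq.~(\ref{eq:Phi}).

A single generic propagator has one critical point, so $\Phi^\infty_k(0;0)=1$. The part
of $T_1$ of degree $d+1$ is therefore
\begin{equation}
-2\sum_{i=1}^\ell\frac{(t+x_i)^d\prod_{j=1}^\ell(t+x_i+x_j)}{\prod_{j\ne i}(x_i-x_j)}
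=-2\oint\frac{dz}{2\pi i}\,(t+z)^d\prod_{j=1}^\ell\frac{t+z+x_j}{z-x_j},
\end{equation}
where the contour encloses all $x_j$. At $x=0$ this equals
$-2\binom{d+\ell}{\ell-1}t^{d+1}$. The terms with $a\ge2$ have higher order.
\end{proof}

\begin{proposition}
For fixed $d$ and $m$, the number $\mu(\ell,d,m)$ is a polynomial in $\ell$ of degree at
most $m-1$.
\end{proposition}
\begin{proof}
Set $x_\ell=-t/2$ in $\Phi_\ell$. The terms with $\ell\in I$ contain the factor
$f(u+2x_\ell)=f(-1)=0$. In the other terms $f(x_\ell-x_i)f(u+x_i+x_\ell)=1$ by
eq.~(\ref{eq:f}). Hence $\Phi_\ell$ reduces to $\Phi_{\ell-1}$.

In the variables $\xi_i=x_i+t/2$ the symmetric power series $\Phi_\ell$ are thus
compatible with setting a variable to zero. Their part of degree $n$ is consequently a
polynomial in $t$ and the power sums $p_k=\sum_i\xi_i^k$, $k\ge1$, of weighted degree $n$
and independent of $\ell$. At $x=0$ we have $p_k=\ell(t/2)^k$. The coefficient of $t^n$
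in $\Phi_\ell(t;0)$ is therefore a polynomial in $\ell$ of degree at most $n$.
\end{proof}

\begin{proposition}
Let $n=\ell(\ell+1)/2$. For fixed $\ell$ and $m\to\infty$,
\begin{equation}
\mu(\ell,\infty,m)=\frac{2^m\,m^{n-1}}{(n-1)!}\left(1+{\mathcal O}(1/m)\right).
\end{equation}
\end{proposition}
\begin{proof}
By (\ref{eq:den}) the function $\Phi^\infty_\ell(t;0)$ has poles only at $t=1$ and
$t=1/2$. Near $t=1/2$, $x=0$ we count the order in $(1-2t,x)$. A term with $|I|=r$ has
$r(r+1)/2+r(\ell-r)$ vanishing linear factors in the denominator. This number bounds the
pole order at $t=1/2$ of the sum of these terms, evaluated at $x=0$. It is less than $n$
for $r<\ell$. The term with $r=\ell$ is
\begin{equation}
\left(\frac t{1-t}\right)^n\frac{(2-2t)^\ell(2t)^{n-\ell}}{(1-2t)^n}.
\end{equation}
The leading singularity of $\Phi^\infty_\ell(t;0)/(1-t)$ at $t=1/2$ is therefore
$2(1-2t)^{-n}$.
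\end{proof}

\section{Examples}
\label{sec:ex}

We write $\tau=t/(1-t)$ and compare with the numerical values in table~1 of \cite{SS}.

\subsection{One and two loops in any dimension}

At one loop eq.~(\ref{eq:Ta}) gives
\begin{equation}
(1-t)H_{1,d}=\frac{1-2t\,\tau^d}{1-2t},
\end{equation}
with the stable value $2^m-1$. At two loops we use
$F_1*F_1'=2F_1F_1'+F_1\,\partial F_1'-F_1'\,\partial F_1$ at $x=0$, valid for two
functions of one variable, and find
\begin{align}
(1-t)H_{2,d}={}&1+\frac{4t(1-t+t^2)}{(1-t)^2(1-2t)}+\frac{2t^2}{(1-t)^2(1-2t)^2}
+\frac{8t^4}{(1-t)(1-2t)^3}\nonumber\\
&-\frac{2t\left[d+(1-2t)(2-t)\right]}{(1-t)^2(1-2t)^2}\,\tau^d
-\frac{8t^3}{(1-2t)^3}\,\tau^{2d}.
\end{align}
The first line reproduces the stable value $2^{m-1}(m^2-7m+26)-(m^2+5m+13)$ stated in
\cite{SS}. The first coefficients of $H_{2,d}$ are
\begin{equation}
\begin{array}{c|rrrrr}
m&2&3&4&5&6\\\hline
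d=2&5&19&55&131&271\\
d=3&5&19&63&183&471\\
d=4&5&19&63&193&549\\
d\ge5&5&19&63&193&561
\end{array}
\end{equation}
They agree with the numerical values. For $d=4$ the sequence continues with $1445$,
$3525$, $8017$, $17125$, $34607$.

At higher loop order eq.~(\ref{eq:defect}) gives the differences $20,30,42,56$ for
$\ell=3$, $d=2,\dots,5$, and $40,70,112$ for $\ell=4$, $d=2,3,4$. These match the
numerical values as well.

\subsection{Two dimensions at any loop order}

For $d=2$ only $S_1(w)=2/w$ contributes. Expanding $\rho^\ell$ binomially, we obtain
\begin{equation}
(1-t)H_{\ell,2}=1+2\res_{z=0}\frac{\rho(z)^\ell}{1-t-z}
=\sum_k\binom\ell k\binom{2k}k\frac{t^k}{(1-t)^{2k}},
\end{equation}
and therefore
\begin{equation}
\mu(\ell,2,m)=\sum_k\binom\ell k\binom{m-1}k\binom{m-1+k}k.
\end{equation}
For instance $\mu(3,2,7)=3067$ and $\mu(4,2,6)=4251$, as found numerically. For
$m=\ell+1$ we get the Ap\'ery numbers $3,19,147,1251,\dots$ associated with $\zeta(2)$.

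\subsection{Four dimensions at any loop order}

For $d=4$ the sum in eq.~(\ref{eq:main}) stops at $r=2$. With $p=1/w_1$ and $q=1/w_2$,
eq.~(\ref{eq:S}) simplifies to
\begin{equation}
S_1=2p\,(p^2+2p+2),\qquad S_2=4pq\left[(p+q)(pq+p+q+2)+2\right].
\label{eq:S4}
\end{equation}
These two polynomials determine $\mu(\ell,4,m)$ for all $\ell$ and $m$.

\section{Applications}

\subsection{Cuts}

Let $V_j$ be the common zero set of $j$ generic propagators. For $j\le d\ell$ it is
smooth of dimension $d\ell-j$, and otherwise it is empty. Let $b_j$ be the number of
critical points on $V_j$ of one further generic propagator. This is the algebraic degree
of a generic quadratic matrix program \cite{Beck} with $j$ equality constraints. The
number $b_{d\ell}$ counts the solutions of $d\ell$ on-shell conditions. The general
relation between such numbers and Chern classes is due to \cite{MRWW}. In our case it has
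a short proof.

\begin{proposition}
One has
\begin{equation}
\mu(\ell,d,m)=\sum_{j=0}^{d\ell}\binom{m-1}jb_j,
\qquad
\sum_{j=0}^{d\ell}b_j\tau^j=(1-t)H_{\ell,d}(t).
\end{equation}
In particular, $\mu(\ell,d,m)$ is a polynomial in $m$ of degree $d\ell$.
\end{proposition}
\begin{proof}
A generic propagator $D$ has non-zero critical values on $V_j$, because its constant term
is generic. Proposition~\ref{prop:euler} gives
$b_j=(-1)^{d\ell-j}\chi(V_j\cap\{D\ne0\})$. The first formula follows by
inclusion-exclusion over the zero sets of $D_1,\dots,D_{m-1}$ inside $\{D_m\neq0\}$. The
second is its generating function. Finally $b_{d\ell}=\deg\Gamma>0$.
\end{proof}

For $\ell=2$ and $d=4$ we find $(b_0,\dots,b_8)=(1,4,10,20,36,48,42,24,8)$.

Let us also compute $b_{4\ell}$ for $d=4$ and $\ell\ge2$. As $\tau=-1-1/u$, it is the
coefficient of $u^{-4\ell}$ in eq.~(\ref{eq:main}). The term $r=1$ has a pole of order at
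most $2\ell+2$ at $u=0$ and does not contribute. In the term $r=2$ we keep the lowest
homogeneous part in $(u,z)$ of each factor and substitute $z_a=-u\zeta_a$. With
$g=\zeta(1-\zeta)$ and $\tilde g=(1-\zeta)^2$ this gives
\begin{align}
b_{4\ell}&=2\res_{\zeta=0}
\frac{\left(g(\zeta_1)-g(\zeta_2)\right)\left(\tilde g(\zeta_1)-\tilde g(\zeta_2)\right)}
{\prod_{a=1}^2\zeta_a^\ell(1-\zeta_a)^{\ell+3}}\nonumber\\
&=4\left[\binom{2\ell+1}{\ell-1}\binom{2\ell-3}{\ell-2}
-\binom{2\ell-1}{\ell-1}\binom{2\ell-1}{\ell-2}\right].
\end{align}
At two, three and four loops there are $8$, $52$ and $420$ solutions.

\subsection{Feynman graphs}

The propagators of a Feynman graph are not generic, since their matrices $Q$ have rank
one. Theorem~\ref{thm:main} then provides an upper bound. Indeed, isolated solutions of
the $d\ell$ equations $\omega=0$ in $d\ell$ unknowns persist, with their multiplicities,
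under small perturbations of the coefficients and exponents. Any family of $m$
propagators with $\ell$ loops in $d$ dimensions therefore has at most $\mu(\ell,d,m)$
isolated critical points.

\section{Conclusions}
\label{sec:concl}

I determined the number of critical points for generic propagators for all loop orders,
all dimensions and any number of propagators. This solves the problem posed in
\cite[section~2.4]{SS}. The result is the residue formula~(\ref{eq:main}). It also gives
the Euler characteristic of the arrangement complement and the numbers of critical points
on all cuts. For the rank-one propagators of a given Feynman graph it is an upper bound
only, and the exact count in that case is not addressed here.

\end{document}
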